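\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\m!}
\renewcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\st}{\; | \;}

\begin{document}
\title{The classification of Borsuk--Ulam theorems for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borsuk--Ulam function of a compact Lie group measures how far an
equivariant map between fixed point free representation spheres can
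lower dimension. We show that it grows linearly for tori and abelian
$p$-groups, is unbounded but sublinear for non-abelian $p$-groups, and
is bounded for every other group. This settles the problem, left open
by Bartsch in 1992, of which compact Lie groups satisfy a weak
Borsuk--Ulam theorem. We also disprove the Borsuk--Ulam conjecture of
Baum, D\c{a}browski and Hajac. The proofs combine (i) a reduction to free actions and rational spheres, resembling
Greenlees's classification of finite rational $G$-spectra \cite{Gr},
(ii) the Nilpotence Theorem and (iii) the Goodwillie tower of the
identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Context}
The Borsuk--Ulam theorem says that an odd map between spheres cannot
lower dimension. We are concerned with what remains of this when the
antipodal map is replaced by a linear action of a compact Lie group $G$
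without fixed points. The question comes from critical point theory,
where one would like to know at least that a large sphere cannot map to
a small one \cite{BaBook}.

There is a parallel with Greenlees's calculation of the Balmer spectrum of rational
$G$-spectra \cite{Gr}. He separates isotropy so as to reduce to free
actions, solves the problem there for infinite rational objects, and
returns to finite objects by compactness. The outcome is that,
rationally, the only containments between primes are those forced by the
Localization Theorem: they come from {\em cotoral} inclusions, where
$L$ is normal in $K$ and $K/L$ is a torus. This suggests that only
toral quotients of $G$ can give a rational obstruction to lowering
dimension.

Our argument has three similar steps, for spaces in place of spectra. The new
point is that the freedom to change the target sphere, keeping its
dimension fixed, is usually enough to make the problem rational. The
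exceptions are the finite $p$-groups, and for these we replace rational
cohomology by complex cobordism.

\subsection{Borsuk--Ulam functions}
We write $S(V)$ for the unit sphere of an orthogonal representation $V$.

\begin{defn}
For a compact $G$-space $X$ without fixed points we put
$$\gamma_G(X)=\min \{ \dim W \st W^G=0 \mbox{ and there is a $G$-map }
X\lra S(W)\}.$$
The {\em Borsuk--Ulam function} of $G$ is
$$b_G(n)=\min \{ \gamma_G(S(V))\st V^G=0,\ \dim V\geq n\}.$$
We say that $G$ satisfies the {\em weak Borsuk--Ulam theorem} if
$b_G(n)\lra \infty$.
\end{defn}

The function $b_G$ was introduced by Bartsch \cite{Ba92}. It is
non-decreasing, and identity maps show that it grows at most linearly.
It is classical that $b_G(n)\geq n$ for tori and elementary abelian
groups. For cyclic $p$-groups there are linear estimates due to Stolz,
Bartsch, Meyer and Crabb \cite{Stolz, Ba90, Meyer, Crabb}, and Nagasaki
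\cite{Nag} showed that the inequality $b_G(n)\geq n$ characterizes the
elementary abelian groups among finite groups.

The closest earlier result is that of \cite{Ba92}. Bartsch proved that
finite $p$-groups satisfy the weak Borsuk--Ulam theorem, and that any
group satisfying it is {\em $p$-toral}, meaning that its identity
component is abelian and its component group has order a power of $p$.
This leaves two questions. The first is whether the $p$-toral groups
which are neither finite nor connected, such as $O(2)$, satisfy the
theorem. The evidence was in favour, since for these groups an infinite
dimensional sphere never maps to a finite dimensional one without fixed
points \cite{BaBook}. The second is whether the linear estimates extend
to all finite $p$-groups. We show that the first question has a negative
answer for every such group, and that the second has a negative answer
for every non-abelian $p$-group.

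\subsection{Classification of groups}
There are exactly three kinds of behaviour.

\begin{thm}
\label{thm:groups}
Let $G$ be a non-trivial compact Lie group.

(i) If $G$ is a torus or an abelian $p$-group, then $b_G$ grows linearly.

(ii) If $G$ is a non-abelian $p$-group, then $b_G(n)\lra \infty$ but
$b_G(n)/n\lra 0$.

(iii) In all other cases $b_G$ is bounded.

In particular, the groups satisfying the weak Borsuk--Ulam theorem are
precisely the tori and the finite $p$-groups.
\end{thm}

The lower bounds here are known, and so is Part (iii) for groups that
are not $p$-toral; we include their short proofs. What we add is the
sublinearity in (ii) and the general $p$-toral case of (iii). As we
recall, dimension-lowering maps for particular small groups of positive
dimension, such as $\T\times C_p$, occur in work of Crabb and of
Nagasaki, and we claim no priority for individual examples of that kind.

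\subsection{Classification of representations}
The proof gives more, since it treats one representation at a time. Say
that a quotient group $G/N$ is {\em visible} in $U$ if $U^N\neq 0$.

\begin{thm}
\label{thm:reps}
Let $U\neq 0$ be a representation of a compact Lie group $G$ with
$U^G=0$, and consider the sequence $\gamma_G(S(nU))$.

(i) If some visible quotient is a torus or an abelian $p$-group, the
sequence grows linearly.

(ii) If (i) does not apply, but some visible quotient is a $p$-group,
the sequence tends to infinity and is $o(n)$.

(iii) In all other cases the sequence is bounded.
\end{thm}

\subsection{Free actions}
As in \cite{Gr}, everything rests on the free case. By a {\em free
$n$-complex} we mean the total space of a principal $G$-bundle over a
finite CW-complex of dimension at most $n$, and we put
$$\phi_G(n)=\sup \{ \gamma_G(X)\st X \mbox{ is a free $n$-complex}\}.$$

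\begin{thm}
\label{thm:free}
(i) If the non-trivial compact Lie group $G$ is neither a torus nor a
$p$-group, then $\phi_G$ is bounded.

(ii) If $G$ is a non-abelian $p$-group, then $\phi_G(n)=o(n)$.
\end{thm}

Part (i) is proved in Section \ref{sec:infinite} and Part (ii) in
Section \ref{sec:nonabelian}. The bound in (ii) is expressed in terms of
the vanishing curve of the Adams--Novikov spectral sequence. We do not
determine the exact rate of growth.

\subsection{Other compact groups}
For free actions there is a different way to generalize the Borsuk--Ulam
theorem, using the join $X*G$ with its diagonal action. Baum,
D\c{a}browski and Hajac \cite{BDH} conjectured that every non-trivial
compact Hausdorff group has the following property.

\begin{defn}
A compact Hausdorff group $G$ has the {\em join property} if there is no
$G$-map $X*G\lra X$ for any non-empty compact Hausdorff free $G$-space
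$X$.
\end{defn}

This is the commutative case of their Type 1 conjecture for compact
quantum groups. It is known for groups with torsion (see \cite{CP}) and
for locally trivial actions, and it was shown in \cite{CDT} to imply a
weak form of the Hilbert--Smith conjecture. Killing torsion obstructions
in a tower decides this question as well.

\begin{thm}
\label{thm:join}
Let $G$ be a non-trivial compact Hausdorff group.

(i) If $G$ has torsion or is not profinite, it has the join property.

(ii) If $G$ is a closed subgroup of a product of profinite groups of
finite cohomological dimension, it does not have the join property.
In particular the conjecture is false for the $p$-adic integers.
\end{thm}

\subsection{Notation}
Until Section \ref{sec:profinite}, $G$ is a non-trivial compact Lie group
with identity component $G_e$. Subgroups are closed. The words `torus' and
`$p$-group' refer to non-trivial groups, and a $p$-group is a finite group
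of order a power of some prime $p$. The circle group is $\T$.

Representations are finite dimensional and $\dim$ is real dimension. We
write $nV$ for the sum of $n$ copies of a representation or vector bundle
$V$, and $S^V$ for its (fibrewise) one-point compactification. A nowhere
zero map into $W$ is regarded as a map into $S(W)$ by normalizing. If
$X\lra B$ is a principal $G$-bundle, $G$-maps $X\lra Y$ are identified with
sections of $X\times_GY\lra B$. Standard facts about transformation groups
may be found in \cite{Bredon}.

\part{Free actions}

\section{Isotropy separation}
We begin by cutting a $G$-manifold into pieces with a single orbit
type. The piece belonging to $H$ is controlled by a free action of
$N_G(H)/H$, and it will only make a serious contribution when $H$ is
normal.

\begin{lemma}
\label{lem:orbit}
Every proper subgroup $K$ of $G$ is the isotropy group of a unit vector
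in a representation $W$ with $W^G=0$.
\end{lemma}

\begin{proof}
Every closed subgroup is the isotropy group of a vector in some
representation. Subtracting the $G$-fixed component of the vector does not
alter its isotropy group, and what is left is non-zero because $K\neq G$.
\end{proof}

\begin{lemma}
\label{lem:sep}
Let $X$ be a closed smooth $G$-manifold of dimension at most $n$ without
fixed points, and let $H_1,\ldots ,H_k$ represent the conjugacy classes of
its isotropy groups. Then
$$\gamma_G(X)\leq \sum_{H_i\ \mathrm{normal}}\phi_{G/H_i}(n)+
\sum_{H_i\ \mathrm{not\ normal}}\gamma_G(G/N_G(H_i)).$$
\end{lemma}

\begin{proof}
The points with isotropy conjugate to $H_i$ form an invariant submanifold
$X_i$. Choose an invariant open tubular neighbourhood $O_i$ of $X_i$, with
equivariant retraction $r_i:O_i\lra X_i$, and an invariant partition of
unity $\{\rho_i\}$ subordinate to the $O_i$. The set
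$C_i=r_i(\mathrm{supp}\, \rho_i)$ is a compact invariant subset of $X_i$.
Given $G$-maps $f_i:C_i\lra S(W_i)$, the map
$$x\longmapsto \big(\rho_i(x)f_i(r_i(x))\big)_i\in \bigoplus_iW_i$$
is continuous, equivariant and nowhere zero. Thus
$\gamma_G(X)\leq \sum_i\gamma_G(C_i)$.

Suppose $H_i$ is not normal. We have $X_i\cong G\times_{N_G(H_i)}X_i^{H_i}$,
so that $C_i$ maps to $G/N_G(H_i)$.

Suppose $H_i$ is normal. Then $G/H_i$ acts freely on $X_i$, and $X_i/G$ is
a smooth manifold of dimension at most $n$. The compact set $C_i/G$ lies
in a finite subcomplex of a triangulation, so $C_i$ lies in a free
$n$-complex for $G/H_i$.
\end{proof}

\begin{cor}
\label{cor:sep}
If $U^G=0$, there is a constant $c$ and a finite set $\mathcal{Q}$ of
quotients visible in $U$ so that, for all $n$,
$$\gamma_G(S(nU))\leq c+\sum_{Q\in \mathcal{Q}}\phi_{Q}(n\dim U).$$
\end{cor}

\begin{proof}
The isotropy group of $(u_1,\ldots ,u_n)$ is the pointwise stabilizer of
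the span of the $u_i$. It therefore already occurs in $S(dU)$, where
$d=\dim U$, and this sphere has finitely many orbit types. Now apply
Lemma \ref{lem:sep}, noting that the terms of its second sum are finite
by Lemma \ref{lem:orbit}.
\end{proof}

\section{Infinite spheres}
\label{sec:infinite}
In this section we prove Theorem \ref{thm:free} (i). We first map into an
infinite telescope of representation spheres, where the only obstruction
lies in rational Borel cohomology, and then use compactness.

\subsection{Rational spheres}
The following is Sullivan's construction of the rational sphere, except
that the action is allowed to change from one term to the next.

\begin{lemma}
\label{lem:telescope}
Let $W_1,W_2,\ldots$ be unitary representations of $G$, all of the same
complex dimension $d\geq 2$. Suppose that
\begin{enumerate}
\item there are $G$-maps $f_i:S(W_i)\lra S(W_{i+1})$ with $\deg f_i$ a
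non-zero multiple of $i$, and
\item the Euler class of $W_1$ is zero in $H^{2d}(BG;\Q)$.
\end{enumerate}
Then every compact Hausdorff free $G$-space admits a $G$-map to some $S(W_i)$.
\end{lemma}

\begin{proof}
A compact Hausdorff free $G$-space is a principal bundle by Gleason's
theorem, and its classifying map lands in a finite subcomplex of $BG$. It
is therefore enough to consider a principal bundle $X\lra B$ over a finite
complex.

Let $Y$ be the mapping telescope of the $f_i$. It is a simply connected
$G$-space. By (1), its reduced integral homology is $\Q$, concentrated in
the odd degree $2d-1$, and so $Y\simeq K(\Q ,2d-1)$ by Serre's theorem.
Since the $W_i$ are unitary, $G$ acts trivially on $\pi_{2d-1}(Y)$.
Accordingly there is just one obstruction to a section of
$X\times_GY\lra B$, and it lies in $H^{2d}(B;\Q)$. By naturality for the
inclusion $S(W_1)\lra Y$, it is the rational Euler class of
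$X\times_GW_1$, which vanishes by (2).

We obtain a $G$-map $X\lra Y$. Since $X$ is compact, the image lies in a
finite part of the telescope, and this retracts equivariantly onto its
last sphere.
\end{proof}

\subsection{Groups with toral identity component}
For a disconnected group of this kind, the identity component supplies
Condition (1) and the component group supplies Condition (2).

\begin{prop}
\label{prop:toral}
If $G_e$ is a torus and $G\neq G_e$, then $\phi_G$ is bounded.
\end{prop}

\begin{proof}
Write $T=G_e$ and $\pi=G/T$. Choose a non-trivial character $\lambda$ of
$T$, and for $m\geq 1$ form the induced representation
$$I(m)=\{ u:G\lra \C \st u(gt)=\lambda (t)^{-m}u(g) \mbox{ for } t\in T\},$$
on which $G$ acts by left translation. It has complex dimension $|\pi|$.
Its weights are conjugates of $\lambda^m$, so $I(m)^G=0$. Choose also a
non-trivial irreducible complex representation $W_0$ of $\pi$, and put
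$$W_i=W_0\oplus I((i-1)!), \qquad f_i(w,u)=(w,u^i).$$
The map $f_i:W_i\lra W_{i+1}$ is equivariant and takes non-zero vectors to
non-zero vectors. If we use evaluation at coset representatives as
coordinates, it raises $|\pi|$ complex coordinates to the $i$th power and
leaves the others alone, so its degree on spheres is $i^{|\pi|}$.

The Euler class of $W_1$ is a multiple of that of $W_0$. This comes from a
class of positive degree in $H^*(B\pi ;\Q)$, so it is zero. Lemma
\ref{lem:telescope} now gives $\phi_G(n)\leq \dim W_0+2|\pi|$ for all $n$.
\end{proof}

\begin{example}
The group $G=Pin(2)$ acts freely on the unit sphere $S^{4n-1}$ of
$\mathbb{H}^n$. For every $n$ there is therefore a $G$-map
$S^{4n-1}\lra S^5$, for some linear action on $S^5$ without fixed points.
The action on $S^5$ depends on $n$, which is why no such phenomenon is seen
for infinite dimensional spheres.
\end{example}

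\begin{remark}
The rational Euler class of a unitary representation $W$ vanishes exactly
when a maximal torus fixes a non-zero vector. By Lemma \ref{lem:orbit},
this is compatible with $W^G=0$ unless $G$ is a torus. In the language of
\cite{Gr}, Condition (2) can be arranged unless the prime of the trivial
subgroup is contained in the prime of $G$.
\end{remark}

\subsection{Maps of degree zero}
For the remaining groups in Theorem \ref{thm:free} (i), the integral
Burnside ring already separates $G$ from the trivial subgroup, and a
single target sphere will do. This mechanism goes back to Conner and Floyd
and underlies the corresponding result in \cite{Ba92}. The next lemma is
the standard formula for the degree of a gradient.

\begin{lemma}
\label{lem:degree}
If $F$ is a closed invariant submanifold of $S(W)$, there is a $G$-map
$S(W)\lra S(W)$ of degree $1-\chi (F)$.
\end{lemma}

\begin{proof}
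Choose a smooth invariant function $\theta$ on $S(W)$, having $0$ as a
regular value, so that $\{ \theta \leq 0\}$ is a closed tubular
neighbourhood of $F$. The equivariant map $f(x)=\nabla \theta (x)+\theta
(x)x$ is nowhere zero, since its two terms are orthogonal and do not vanish
together.

To find the degree we forget the action and perturb $\theta$ to a Morse
function. Extend $f$ over the unit ball by
$$v(rx)=r^2\nabla \theta (x)+r\big(1-r+r\theta (x)\big)x \qquad (0\leq r\leq 1).$$
The origin is a zero of index $1$. There is one further zero for each
critical point $x$ with $\theta (x)<0$, at $r=1/(1-\theta (x))$. The
derivative there is $-1$ in the radial direction and a positive multiple
of the Hessian in the tangential directions, so the index is $-(-1)^k$,
where $k$ is the Morse index of $x$. The sum of the indices is
$1-\chi (\{\theta \leq 0\})$.
\end{proof}

\begin{prop}
\label{prop:degreezero}
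If $G_e$ is not abelian, or if $G$ is finite and not a $p$-group, then
$\phi_G$ is bounded.
\end{prop}

\begin{proof}
We first find $W$ with $W^G=0$ and $F\subseteq S(W)$ with $\chi (F)=1$. If
$G_e$ is not abelian, the normalizer $N$ of a maximal torus is a proper
subgroup with $\chi (G/N)=1$, and we embed $F=G/N$ by Lemma
\ref{lem:orbit}.

If $G$ is finite and not a $p$-group, its Sylow subgroups $G_p$ are proper
and there are integers $n_p$ with $\sum_pn_p|G:G_p|=1$. Choose $w_p\in
S(W_p)$ with isotropy $G_p$ as in Lemma \ref{lem:orbit}. Choose also a
closed surface $\Sigma_p$ of Euler characteristic $n_p$, perhaps
disconnected or non-orientable, in an open hemisphere of $S(\R^6)$. The map
$(gG_p,x)\mapsto gw_p\otimes x$ embeds $G/G_p\times \Sigma_p$ in
$S(W_p\otimes \R^6)$. Take $F$ to be the union of the images in the sphere
of $W=\bigoplus_pW_p\otimes \R^6$.

Lemma \ref{lem:degree} gives a $G$-map $f:S(W)\lra S(W)$ of degree zero,
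which is therefore non-equivariantly null-homotopic. Let $X\lra B$ be a
principal bundle over a finite complex. Any section of $X\times_GS(W)$ over
the $k$-skeleton of $B$ extends over the $(k+1)$-skeleton after composition
with $f$. By induction there is a section over $B$, and so
$\phi_G(n)\leq \dim W$.
\end{proof}

Propositions \ref{prop:toral} and \ref{prop:degreezero} together prove
Theorem \ref{thm:free} (i).

\section{Non-abelian $p$-groups}
\label{sec:nonabelian}
A finite group has only finitely many representations of each dimension,
so there is no longer room to vary the target. However a non-abelian group
has a representation without fixed vectors whose Euler class vanishes in
complex cobordism. We show that a small multiple of it has trivial Euler
class in stable cohomotopy, and then that a small multiple of that has a
nowhere zero section.

Throughout this section $B$ is a finite complex of dimension at most $n$,
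where $n\geq 1$. We regard a family $E$ of spaces or spectra over $B$ as a
functor on the fundamental $\infty$-groupoid of $B$, and write
$\Gamma (E)$ for its homotopy limit, the space or spectrum of sections.
The {\em stable Euler class} of a vector bundle $\xi$ is the inclusion
$a_{\xi}:S^0\lra S^{\xi}$, viewed as a map of families of spectra, or
equivalently as an element of $\pi_0\Gamma (S^{\xi})$.

\subsection{Stable Euler classes}
We need the following quantitative form of the Nilpotence Theorem
\cite{DHS}. It is due to Hopkins and Smith; see \cite{HPS}, \cite{Mathew}
and \cite[Appendix B]{BHS}.

\begin{thm}
\label{thm:curve}
{\em (The Adams--Novikov vanishing curve)}
For each prime $p$ there is a function $h$, with positive integer values
and $h(n)=o(n)$, having the following property. If $Z$ is a connective
$p$-local spectrum, then every element of $\pi_n(Z)$ of Adams--Novikov
filtration at least $h(n)$ is zero. \qed
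\end{thm}

Recall that a map which becomes null after smashing with $MU$ raises
Adams--Novikov filtration by at least one.

Now let $G$ be a non-abelian $p$-group. Choose an irreducible complex
representation $U$ of complex dimension $e\geq 2$, and let $W$ be the space
of traceless complex endomorphisms of $U$. By Schur's Lemma $W^G=0$. Given a
principal $G$-bundle $X\lra B$, we write $\xi =X\times_GW$. The first step
is the familiar splitting principle argument by which complex oriented
theories are controlled by abelian subgroups (compare \cite{MNN}).

\begin{lemma}
\label{lem:MU}
The Euler class of $\xi$ in $MU^*(B)$ is zero.
\end{lemma}

\begin{proof}
By the projective bundle theorem, $MU^*(B)$ injects into
$MU^*(X\times_G\bP (U))$. If $P_\ell$ denotes orthogonal projection onto
the line $\ell$, then $\ell \mapsto P_\ell-\frac{1}{e}\mathrm{id}$ is a
nowhere zero $G$-map $\bP (U)\lra W$. Hence the pullback of $\xi$ has a
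nowhere zero section.
\end{proof}

\begin{prop}
\label{prop:stable}
The stable Euler class of $h(n)\xi$ is zero.
\end{prop}

\begin{proof}
Put $s=h(n)$. The class $a_{s\xi}$ is the image of the unit under the
composite
$$\Gamma (S^0)\lra \Gamma (S^{\xi})\lra \cdots \lra \Gamma (S^{s\xi})$$
of $s$ maps induced by $a_{\xi}$. Since $B$ is finite, $\Gamma$ commutes
with smashing with $MU$ and with localization. By Lemma \ref{lem:MU} and the
Thom isomorphism, $MU\sm a_{\xi}$ is a null map of families of
$MU$-modules. Thus each of the $s$ maps becomes null after smashing with
$MU$, and $a_{s\xi}$ has filtration at least $s$. Since $\dim B\leq n$, the
spectrum $Z=\Sigma^n\Gamma (S^{s\xi})_{(p)}$ is connective. Theorem
\ref{thm:curve} shows that $a_{s\xi}$ vanishes $p$-locally.

It remains to see that it vanishes when $p$ is inverted. The sections of
$S^{s\xi}[1/p]$ over $B$ are the homotopy $G$-fixed points of the sections
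over $X$. As $|G|$ is invertible, pulling back to $X$ is injective on
homotopy groups. Over $X$ the bundle is trivial of positive rank, so its
stable Euler class is zero.
\end{proof}

\subsection{The Goodwillie tower}
It is classical that a vector bundle with trivial stable Euler class has a
nowhere zero section if its rank is somewhat more than $n/2$. We are far
outside this range, and we use the Goodwillie tower to make up the
difference. Since a section is what we are looking for, we must work without
basepoints.

For a finite unbased complex $Y$, let $\overline{Y}$ be the fibre of
$\Sigma^{\infty}Y_+\lra S^0$. Let
$$Y\lra \cdots \lra P_kY\lra P_{k-1}Y\lra \cdots \lra P_0Y\simeq *$$
be the Taylor tower of the identity functor at the one-point space. We use
two of its properties.

\begin{thm}
\label{thm:Goodwillie}
{\em (Goodwillie)}
(i) For each $k\geq 1$ there is a spectrum $C_k$ with an action of the
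symmetric group $\Sigma_k$, so that $P_kY$ is naturally the homotopy fibre of
a natural map
$$P_{k-1}Y\lra R_k(\overline{Y}), \mbox{ where }
R_k(E)=\Omega^{\infty}\big( (C_k\sm E^{\sm k})_{h\Sigma_k}\big).$$

(ii) If $r\geq 3$, the map $S^{r-1}\lra P_kS^{r-1}$ is
$((k+1)(r-2)+1)$-connected. \qed
\end{thm}

For Part (i), the delooping by a homogeneous functor is
\cite[Lemma 2.2]{Go3}, stated without basepoints in
\cite[Theorem 6.1.2.4]{HA}. The form of $R_k$ is the classification of
homogeneous functors in \cite[Sections 2--5]{Go3}, where Section 4 shows
that they are the same on based and on unbased spaces. Part (ii) is the
usual convergence estimate \cite[Section 1]{Go3} coming from the higher
Blakers--Massey theorem \cite{Go2}.

All that matters about $R_k$ is that it is a functor on spectra with
$R_k(0)\simeq *$.

\begin{prop}
\label{prop:unstable}
Let $\eta$ be a real vector bundle of rank $r\geq 4$ over $B$ whose stable
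Euler class is zero. If $t^2r\geq 2n$, then $t\eta$ has a nowhere zero
section.
\end{prop}

\begin{proof}
For any vector bundle $\zeta$, the cofibre sequence
$S(\zeta)_+\lra S^0\lra S^{\zeta}$ identifies the family
$\overline{S(\zeta)}$ with $\Sigma^{-1}S^{\zeta}$. Under this identification,
the inclusion $j:S(\zeta)\lra S(\zeta \oplus \eta)$ induces
$\overline{j}=\Sigma^{-1}S^{\zeta}\sm a_{\eta}$. By hypothesis this map of
families factors through $0$. Hence $R_k(\overline{j})$ factors through the
family of basepoints.

We show by induction on $k$ that $P_kS(k\eta)$ has a section. For $k=0$ this
holds because $P_0\simeq *$. Given a section $\sigma$ of
$P_{k-1}S((k-1)\eta)$, consider the commutative square
$$\begin{array}{ccc}
\Gamma \big(P_{k-1}S((k-1)\eta)\big)&\lra &
\Gamma \big(R_k(\overline{S((k-1)\eta)})\big)\\[1ex]
\downarrow &&\downarrow \\[1ex]
\Gamma \big(P_{k-1}S(k\eta)\big)&\lra &
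\Gamma \big(R_k(\overline{S(k\eta)})\big)
\end{array}$$
whose verticals are induced by $j$. The right hand vertical is null, so the
bottom map takes $j_*\sigma$ into the component of the basepoint. The
homotopy fibre of the bottom map is therefore non-empty. By Theorem
\ref{thm:Goodwillie} (i), that fibre is $\Gamma (P_kS(k\eta))$, and the
induction is complete.

By Theorem \ref{thm:Goodwillie} (ii), the connectivity of
$S(t\eta)\lra P_tS(t\eta)$ on each fibre is at least
$$(t+1)(tr-2)+1\geq t^2r/2\geq n.$$
Since $\dim B\leq n$, the section of $P_tS(t\eta)$ lifts up to homotopy to a
section of $S(t\eta)$.
\end{proof}

\subsection{The sublinear bound}
Theorem \ref{thm:free} (ii) is a consequence of the following estimate.

\begin{cor}
\label{cor:sublinear}
If $G$ is a non-abelian $p$-group and $r(n)=h(n)\dim W$, then
$$\phi_G(n)\leq \sqrt{2n\, r(n)}+r(n)=o(n).$$
\end{cor}

\begin{proof}
Let $X\lra B$ be a free $n$-complex. The bundle $\eta =h(n)\xi$ has rank
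$r=r(n)\geq 6$, and its stable Euler class is zero by Proposition
\ref{prop:stable}. Apply Proposition \ref{prop:unstable} with
$t=\lceil \sqrt{2n/r}\,\rceil$. It gives a $G$-map $X\lra S(t\,h(n)W)$, and
the representation $t\,h(n)W$ has dimension $tr\leq \sqrt{2nr}+r$.
\end{proof}

\part{Representation spheres}

\section{Lower bounds}
\label{sec:lower}
Here we collect the known obstructions to lowering dimension. Each comes
from the fact that an Euler class of $W$ vanishes on any space mapping to
$S(W)$. The first is the simplest instance of the Localization Theorem.

\begin{lemma}
\label{lem:torus}
If $G$ is a torus then $b_G(n)\geq n$.
\end{lemma}

\begin{proof}
If $W^G=0$, its Euler class is a product of non-zero linear forms in the
polynomial ring $H^*(BG;\Q)$, and it has degree $\dim W$. If there is a
$G$-map $S(V)\lra S(W)$, this class vanishes in $H^*_G(S(V);\Q)$. But
$H^*(BG;\Q)\lra H^*_G(S(V);\Q)$ is injective in degrees below $\dim V$.
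\end{proof}

The second is a crude form of the estimates in \cite{Stolz, Ba90, Meyer}.

\begin{lemma}
\label{lem:abelian}
If $G$ is an abelian $p$-group then $b_G(n)\geq n/|G|^2$.
\end{lemma}

\begin{proof}
Suppose given $S(V)\lra S(W)$ with $V^G=W^G=0$. Taking the join of the map
with itself, we may assume $V$ and $W$ are complex. Some character $L\neq 1$
occurs in $V$ with multiplicity $k\geq \dim_{\C}V/|G|$. Let $N$ be its kernel.
We obtain a map $S(kL)\lra S(W^N)$, equivariant for the cyclic group $C=G/N$.

The kernel of $R(C)\lra K_C(S(kL))$ is generated by $(1-L)^k$, and it contains
the $K$-theory Euler class of $W^N$. Evaluating characters at a generator of
$C$, we find that $(1-\zeta)^k$ divides $\prod_j(1-\zeta_j)$ in $\Z [\zeta]$.
Here $\zeta$ is a primitive $|C|$th root of unity, and the $\zeta_j\neq 1$ are
the eigenvalues of the generator on $W^N$. Each $1-\zeta_j$ divides $p$, whose
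$(1-\zeta)$-adic valuation is less than $|C|$. Hence
$k\leq |G|\dim_{\C}W$.
\end{proof}

The third is Bartsch's application of the Segal conjecture.

\begin{lemma}
\label{lem:Bartsch}
\cite{Ba92}
If $G$ is a $p$-group then $b_G(n)\lra \infty$.
\end{lemma}

\begin{proof}
Suppose not. There are finitely many representations of each dimension, so a
single $S(W)$ with $W^G=0$ receives $G$-maps from spheres of arbitrarily high
connectivity, and hence from every skeleton $EG^{(n)}$. Let $M$ be the group of
stable $G$-maps $S^0\lra S^W$. The inclusion $a\in M$ restricts to zero on each
$EG^{(n)}_+$.

Write $I$ for the augmentation ideal of the Burnside ring. The Segal conjecture
\cite{Carlsson, AHJM} states that
$\{M/I^kM\}_k\lra \{ [EG^{(n)}_+,S^W]^G\}_n$ is a pro-isomorphism, so
$a\in IM$. The degree on $G$-fixed points is a homomorphism $M\lra \Z$ taking
$a$ to $1$. However it takes $IM$ into $p\Z$, since $|F^G|\equiv |F|$ mod $p$
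for every finite $G$-set $F$.
\end{proof}

\section{The classification}
We can now assemble the pieces, dealing with representations first.

\subsection{Multiples of a representation}
If $N$ is a proper normal subgroup, passage to $N$-fixed points shows
\begin{equation}
\label{eq:fixed}
\gamma_G(S(V))\geq b_{G/N}(\dim V^N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:reps}]
We always have $\gamma_G(S(nU))\leq n\dim U$. The lower bounds in (i) and (ii)
follow from (\ref{eq:fixed}) and the three lemmas of Section \ref{sec:lower}.

In case (ii), no visible quotient $Q$ is a torus or an abelian $p$-group, so
$\phi_Q(n)=o(n)$ for each of them by Theorem \ref{thm:free}. In case (iii), no
visible quotient is a torus or a $p$-group, so each $\phi_Q$ is bounded.
Corollary \ref{cor:sep} gives the upper bound in both cases.
\end{proof}

\subsection{The group $\T\times C_p$}
For this group every non-trivial character has image $\T$ or $C_p$, so the
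multiples of a fixed representation always grow linearly. Instead we use many
different characters, chosen so that each subgroup cotoral in $G$ fixes at most
one of them.

\begin{prop}
\label{prop:TCp}
Let $z$ and $\omega$ be the standard characters of the two factors of
$G=\T \times C_p$, and put $V_n=\bigoplus_{i=1}^nz^{p^i}\omega$. Then
$\gamma_G(S(V_n))\leq 6$ for all $n$.
\end{prop}

\begin{proof}
For $x=(x_1,\ldots ,x_n)\in S(V_n)$ put
$$u(x)=\sum_{i=1}^n\max \big(|x_i|^2-\tfrac{1}{2},0\big)\, x_i^{p^{n+1-i}}.$$
This is a $G$-map to the representation $z^{p^{n+1}}$. At most one term of the
sum is non-zero, so the zero set $Z$ of $u$ consists of the points with
$|x_i|^2\leq \frac{1}{2}$ for all $i$. In particular every point of $Z$ has two
non-zero coordinates, say those indexed by $i<j$.

If $(t,c)\in \T \times C_p$ fixes such a point then $t^{p^i}c=t^{p^j}c=1$.
Raising the first equation to the power $p^{j-i}$ gives $t^{p^j}=1$, and so
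$c=1$. Thus all isotropy groups of $Z$ lie in $N=C_{p^n}\times 1$, and $G/N$
acts freely on the compact space $Z/N$.

The group $G/N$ is again $\T \times C_p$, with standard characters $y=z^{p^n}$
and $\omega$. Lemma \ref{lem:telescope} applies to the representations
$W_i=\omega \oplus y^{(i-1)!}$ and the maps $(w,w')\mapsto (w,(w')^i)$. It gives
a $G$-map $Z\lra Z/N\lra S(W_i)$ for some $i$. Extend this to a map
$S(V_n)\lra W_i$ by Tietze's theorem, and average to obtain an equivariant
extension $v$. Then $(u,v)$ is a nowhere zero $G$-map to
$z^{p^{n+1}}\oplus W_i$, which has dimension $6$ and no non-zero fixed vectors.
\end{proof}

\subsection{General groups}
A little representation theory shows that there are no other exceptions.

\begin{lemma}
\label{lem:irrep}
Suppose $G$ is neither a torus nor a $p$-group. Then either $G$ has a quotient
$\T \times C_p$, or it has a non-trivial irreducible complex representation whose
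image is neither a torus nor a $p$-group.
\end{lemma}

\begin{proof}
Suppose first that $G$ is finite. If all the irreducible representations had
images of prime power order, $G$ would embed in a product of such groups and
would be nilpotent. It would then have a character of order $pq$ for distinct
primes $p$ and $q$, which is a contradiction.

If $G$ is infinite and abelian, it is the product of a torus and a non-trivial
finite group, and so it has a quotient $\T \times C_p$.

Finally, let $G$ be infinite and non-abelian. Choose irreducible representations
$U_1$ and $U_2$ so that $\dim_{\C}U_1>1$ and $G_e$ acts non-trivially on $U_2$.
If neither has both these properties, then $U_2$ is a character, and
$U_1\otimes U_2$ is irreducible and has both. A representation with both
properties has infinite non-abelian image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Part (i) follows from Lemmas \ref{lem:torus} and \ref{lem:abelian}.

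For the rest we use $b_G(n)\leq \gamma_G(S(nU))$, where $U$ is a non-trivial
irreducible complex representation. If $N$ is normal and $U^N\neq 0$ then $U^N=U$,
so every quotient visible in $U$ maps onto the image of $G$ in $GL(U)$.

In case (ii), take $\dim_{\C}U>1$. All visible quotients are then non-abelian
$p$-groups, and Theorem \ref{thm:reps} (ii) gives $b_G(n)=o(n)$. Lemma
\ref{lem:Bartsch} gives $b_G(n)\lra \infty$.

In case (iii), apply Lemma \ref{lem:irrep}. If $G$ has a quotient $\T \times C_p$,
we inflate the maps of Proposition \ref{prop:TCp}. Otherwise the lemma provides a
representation $U$ in which no torus or $p$-group is visible, and Theorem
\ref{thm:reps} (iii) applies.
\end{proof}

\section{Joins and profinite groups}
\label{sec:profinite}
We finish by proving Theorem \ref{thm:join}. In this section $G$ is a compact
Hausdorff group. The pattern is the one we have already seen: a connected subgroup
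gives a rational obstruction, whereas the torsion obstructions of a profinite
group may die on moving along a tower of finite quotients.

\subsection{Groups with the join property}
The case of groups with torsion is known, but it costs nothing to include it.

\begin{proof}[Proof of Theorem \ref{thm:join} (i)]
The group $G$ has a non-trivial closed abelian subgroup $A$ which is either of
prime order or connected: if $G$ is not profinite, take a maximal pro-torus of its
identity component \cite[Chapter 9]{HM}. Let $\chi$ be a non-trivial character of
$A$.

Suppose that $X$ is a non-empty compact Hausdorff free $G$-space with a $G$-map
$X*G\lra X$. Each $A$-orbit in $X$ maps to $S(\chi)$, and this map extends to an
$A$-map $X\lra \chi$ by Tietze's theorem and averaging. By compactness, finitely
many of these extensions have no common zero, so there is an $A$-map
$X\lra S(k\chi)$ for some $k$. On the other hand, starting from an orbit and
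iterating $X*A\lra X$ gives $A$-maps to $X$ from all the iterated joins of $A$.
We thus have an $A$-map
$$f:A^{*(2k+1)}\lra S(k\chi).$$

The group $A$ is the inverse limit of its Lie quotients $Q$ through which $\chi$
factors. By the Stone--Weierstrass theorem, $f$ is within distance $1/2$ of a map
to $k\chi$ which factors through some $Q^{*(2k+1)}$. Averaging preserves this
estimate, and gives a nowhere zero $Q$-map $Q^{*(2k+1)}\lra k\chi$. As
$Q^{*(2k+1)}$ is $(2k-1)$-connected, it follows that $c_1(\chi)^k=0$ in
$H^{2k}(BQ;\Z)$. This is impossible, since $Q$ is a torus or has prime order.
\end{proof}

\subsection{Counterexamples}
For the other direction it is enough to find a suitable self-map.

\begin{lemma}
\label{lem:join}
If a $G$-map $F:X\lra X$ is non-equivariantly null-homotopic, then there is a
$G$-map $X*G\lra X$.
\end{lemma}

\begin{proof}
Let $H_t$ be a homotopy from $F$ to a constant map. The formula
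$(x,t,g)\mapsto gH_t(g^{-1}x)$ defines a $G$-map $X\times [0,1]\times G\lra X$. It
is independent of $g$ when $t=0$, and of $x$ when $t=1$.
\end{proof}

\begin{example}
\label{ex:Zp}
Let $S^3_k$ be the unit sphere in $\C^2$, with $\Z_p$ acting through $\Z /p^k$ by
scalar multiplication, the generator acting as $e^{2\pi i/p^k}$. Raising both
coordinates to the power $p^k$ gives an equivariant map $S^3_{2k}\lra S^3_k$ of
degree $p^{2k}$. The group $\Z /p^{2k}$ acts freely on the source and preserves
orientations. By altering the map on one orbit of small discs we may therefore
lower the degree by $p^{2k}$, and obtain an equivariant map $f_k$ which is
null-homotopic.

Now $\Z_p$ acts freely on the compact metrizable space $X=\prod_{k\geq 1}S^3_k$.
The map $F:X\lra X$ with $F(x)_k=f_k(x_{2k})$ is equivariant, and it is
null-homotopic because each of its coordinates is. Hence there is an equivariant
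map $X*\Z_p\lra X$.
\end{example}

\begin{remark}
Towers of null-homotopic equivariant maps also lie behind the free $p$-adic actions
on cell-like compacta which we recall from unpublished work of Bestvina and
Edwards. Here it is important to take the product of the tower, since this is
what carries the self-map $F$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:join} (ii)]
The existence of a non-empty compact free $G$-space with a null-homotopic
equivariant self-map passes to products of groups and to closed subgroups. By Lemma
\ref{lem:join}, it suffices to construct one when $G$ is profinite of finite
cohomological dimension. Choose $n\geq 2$ so that $H^{n+1}(G;M)=0$ for every
discrete $G$-module $M$. This is possible because strict cohomological dimension
exceeds cohomological dimension by at most one \cite[I.3.2]{SerreGC}.

For an open normal subgroup $N$, let $Y_N=(G/N)^{*(n+1)}$. This is a finite free
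$G/N$-complex which is $n$-dimensional and $(n-1)$-connected. Put $M=\pi_n(Y_N)$.
For an open normal subgroup $N'\subseteq N$, the first obstruction to an equivariant
map $E(G/N')\lra Y_N$ lies in $H^{n+1}(G/N';M)$, and these classes correspond under
inflation. The colimit of the groups is $H^{n+1}(G;M)=0$, so the obstruction
vanishes for some $N'$.

For this $N'$ there is an equivariant map to $Y_N$ from the $(n+1)$-skeleton of
$E(G/N')$. The skeleton is $n$-connected. Hence the free $n$-dimensional complex
$Y_{N'}$ maps to it equivariantly, by a map which is null-homotopic. Let
$f_N:Y_{N'}\lra Y_N$ be the composite.

The group $G$ acts freely on the compact space $X=\prod_NY_N$, since the subgroups
$N$ have trivial intersection. The map $F$ given by $F(x)_N=f_N(x_{N'})$ is
equivariant and null-homotopic.
\end{proof}

\begin{cor}
Suppose that the non-trivial compact group $G$ is abelian, or is profinite with an
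open subgroup of finite cohomological dimension (for example, a compact $p$-adic
analytic group). Then the join property fails if and only if $G$ is profinite and
torsion free.
\end{cor}

\begin{proof}
A torsion free abelian profinite group is a product of groups $\Z_p$, by Pontryagin
duality. A torsion free profinite group has the same cohomological dimension as each
of its open subgroups \cite{Serre65}. In both cases Theorem \ref{thm:join} gives the
result.
\end{proof}

The torsion free profinite groups not covered by Theorem \ref{thm:join} (ii) are the
only compact groups for which we leave the join property undecided.

\end{document}
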